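\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm,enumerate}

\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Aut}{Aut}
\def\R{{\mathbb R}}
\def\Q{{\mathbb Q}}
\def\N{{\mathbb N}}
\def\Z{{\mathbb Z}}
\def\F{{\mathbb F}}
\def\T{{\mathbb T}}

\newcommand{\sect}[1]{\refstepcounter{section}\bigskip
\begin{center}{\sc \Roman{section}. #1}\end{center}\nopagebreak}

\title{\sc\Large Orbit equivalence, actions of $\F_n$\\ and connected groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short and elementary proof of T\"ornquist's theorem that $E_0$ is Borel reducible to orbit equivalence of free measure preserving actions of $\F_n$, $2\leq n\leq\infty$. The reduction is explicit. We let $\F_n$ act by integer matrices on $K^3$, where $K$ is a compact connected abelian group, and show that the orbits of this action determine $K$.
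\end{abstract}

\sect{Introduction}

Suppose a countable group $\Gamma$ acts on two standard probability spaces $(X,\mu)$ and $(Y,\nu)$, preserving the measures. An \emph{orbit equivalence} between the actions is an isomorphism of measure spaces $\theta:X\to Y$ with
$$
\theta(\Gamma x)=\Gamma\theta(x)\quad\text{for a.e. } x\in X.
$$
By Dye \cite{dye} and Ornstein and Weiss \cite{ow}, all free ergodic actions of an infinite amenable group are orbit equivalent. In contrast, Gaboriau and Popa \cite{gp} proved that a non-abelian free group has a continuum of inequivalent ones.

Borel reducibility measures the difficulty of a classification problem more finely than cardinality does. A \emph{Borel reduction} of an equivalence relation $E$ to another one $F$ is a Borel map $f$ such that $z\mathrel{E}z'\iff f(z)\mathrel{F}f(z')$. Let $E_0$ be the relation of eventual agreement on $2^\N$. If $E_0$ reduces to $F$, then no Borel assignment of real numbers is a complete invariant for $F$. Write $\mathcal A(\F_n)$ for the Polish space of measure preserving actions of $\F_n$ on $([0,1],\lambda)$, where $\lambda$ is Lebesgue measure. Our purpose is to give a simple proof of the following.

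\paragraph{Theorem 1 (T\"ornquist, \cite{to}).} Let $2\leq n\leq\infty$. There is a Borel map $z\mapsto\sigma_z$ from $2^\N$ to $\mathcal A(\F_n)$ such that every $\sigma_z$ is a.e.\ free and ergodic, and
$$
z\mathrel{E_0}z'\iff\sigma_z\text{ is orbit equivalent to }\sigma_{z'}.
$$

\bigskip

The proof in \cite{to} constructs the actions by Baire category. It uses relative property (T) and a separability argument, going back to Popa \cite{po1} and Hjorth \cite{hj}, to control orbit equivalence up to a countable ambiguity. A theorem of Becker and Kechris then produces the reduction, and $n=2$ is treated separately. A later proof, in \cite[\S17(B)]{ke2} and extended to all non-amenable groups in \cite{ikt}, combines Ioana's separability lemma \cite{io3} with actions built from unitary representations. It also rests on relative property (T), and also has a countable ambiguity to remove. Ioana gave explicit continua of pairwise inequivalent actions, using deformation/rigidity and entropy in \cite{io1} and Selberg's theorem and its extensions in \cite{io4}. Such a continuum does not by itself give a reduction of $E_0$.

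We avoid all of these tools by classifying one family of actions exactly. For each non-trivial compact connected metrizable abelian group $K$ we define a free ergodic action of $\F_n$ on $X_K=K^3$, and prove:

\paragraph{Theorem 2.} The actions of $\F_n$ on $X_K$ and $X_L$ are orbit equivalent if and only if $K$ and $L$ are isomorphic as topological groups.

\bigskip

Theorem 1 follows by taking for $K$ the duals of subgroups of $\Q$. Apart from basic measure theory and the first facts about free groups, the only input is Pontryagin duality.

\paragraph{Outline and organization.} Section II defines the action on $X_K$, which commutes with translation by $K$ in the last coordinate. In section III we show by counting that a small and nearly equivariant map into $\T^2$ must vanish on most of the space. Section IV records the routine fact that our actions depend on $K$ in a Borel way. The main argument is in section V. The counting lemma shows that an orbit equivalence carries small $K$-translations to $L$-translations, modulo orbits. Since $K$ is connected, the same holds for all $K$-translations, and this gives the isomorphism $K\to L$.

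Several of the ideas have earlier sources. The use of the action on $\T^2$ as the source of rigidity is due to Popa \cite{po1} and Gaboriau and Popa \cite{gp}. Our counting lemma is a hands-on form of this rigidity; compare \cite{bu} and Ioana's ergodic-theoretic formulation \cite{io2}. The count itself is borrowed from the analysis of the Margulis--Gabber--Galil expanders \cite[\S8]{hlw}. The comparison of $\theta(x+k)$ with $\theta(x)$ for small $k$ is modelled on Ioana \cite{io4}, who builds on Furman \cite{fu}; this is the closest precedent for section V. Commuting symmetries appear as outer automorphisms of orbit equivalence relations in Gefter \cite{ge} and, for extensions of rigid actions, in Popa and Vaes \cite{pv}. Countable abelian groups were coded into actions, by way of cohomology, in \cite{po2,et,gl}.

\bigskip

The same proof gives more than Theorem 1:

\paragraph{Corollary.} For $2\leq n\leq\infty$, isomorphism of countably infinite torsion-free abelian groups is Borel reducible to orbit equivalence of a.e.\ free ergodic actions of $\F_n$.

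\bigskip

The analogue for Kazhdan groups is mentioned at the end of \cite{to}. For free groups, orbit equivalence is known not to be Borel \cite{et,gl}, but we are not aware of an earlier proof of Theorem 2 or of the Corollary.

\sect{The actions of $\F_n$}

Abelian groups are written additively, and $\T=\R/\Z$. From now on $K$ and $L$ denote non-trivial compact connected metrizable abelian groups. By Pontryagin duality these are exactly the duals of the non-trivial countable torsion-free abelian groups, and $K\cong L$ if and only if $\hat K\cong\hat L$. Compact groups carry their Haar probability measure.

\paragraph{The group.} It is classical that
$\alpha=\left(\begin{smallmatrix}1&2\\0&1\end{smallmatrix}\right)$ and
$\beta=\left(\begin{smallmatrix}1&0\\2&1\end{smallmatrix}\right)$
freely generate a free subgroup of $SL_2(\Z)$. The words of even length form a subgroup with free basis
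$$
a=\alpha^2=\begin{pmatrix}1&4\\0&1\end{pmatrix},\qquad
b=\beta^2=\begin{pmatrix}1&0\\4&1\end{pmatrix},\qquad
c=\alpha\beta.
$$
Fix $2\leq n\leq\infty$. The matrices $a$ and $c^jbc^{-j}$, $0\leq j<n-1$, freely generate a group $\Gamma\cong\F_n$, and both $a$ and $b$ are among these generators.

\paragraph{The action.} Write the points of $X_K=K^3$ as $(u,t)$, where $u=(u_1,u_2)\in K\times K$ and $t\in K$. Integer matrices act on $u$ as on a column vector. We define the action of $\Gamma$ on its free generators:
$$
a(u,t)=(au,\,t+u_1),\qquad s(u,t)=(su,\,t)\quad\text{for each generator } s\neq a.
$$
This is an action by continuous automorphisms, so it preserves Haar measure. We identify $K$ with the subgroup $\{(0,t):t\in K\}$ of $X_K$, which $\Gamma$ fixes pointwise. Thus
$$
\gamma(x+k)=\gamma x+k\qquad(\gamma\in\Gamma,\ x\in X_K,\ k\in K).
$$
Each non-zero character $\chi\in\hat K$ gives a $\Gamma$-equivariant map
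$$
\pi_\chi:X_K\to\T^2,\qquad \pi_\chi(u,t)=(\chi(u_1),\chi(u_2)).
$$

\paragraph{Proposition 1.}
\begin{enumerate}[(i)]
\item For $\chi\neq0$ and a.e.\ $x\in X_K$, the point $\pi_\chi(x)$ has trivial stabilizer in $\Gamma$. In particular, the action on $X_K$ is a.e.\ free.
\item For a.e.\ $x\in X_K$, the sets $\Gamma x+k$, $k\in K$, are pairwise distinct.
\item The action on $X_K$ is ergodic.
\end{enumerate}

\begin{proof}
(i) As $K$ is connected, $\chi$ maps onto $\T$, so $\pi_\chi$ preserves Haar measure. The fixed points of a matrix $\gamma\neq1$ form a proper closed subgroup of $\T^2$, which is null.

(ii) Let $x$ be as in (i). If $x+k=\gamma x+k'$, then applying $\pi_\chi$ gives $\gamma=1$, and so $k=k'$.

(iii) The Fourier coefficients of an invariant function are constant along $\Gamma$-orbits of characters. So it suffices to show that each non-zero $\xi=(\chi_1,\chi_2,\chi_3)\in\hat K^3$ has an infinite orbit. We have
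$$
\xi\circ a=(\chi_1+\chi_3,\ \chi_2+4\chi_1,\ \chi_3),\qquad
\xi\circ b=(\chi_1+4\chi_2,\ \chi_2,\ \chi_3).
$$
Since $\hat K$ is torsion-free, the characters $\xi\circ a^j$ are pairwise distinct unless $\chi_3=\chi_1=0$, and the characters $\xi\circ b^j$ are pairwise distinct unless $\chi_2=0$.
\end{proof}

\sect{The Counting Lemma}

Let $S=\{a,a^{-1},b,b^{-1}\}$. For $w\in\T^2$ put $\|w\|=\max(|p|,|q|)$, where $(p,q)\in[-\frac12,\frac12]^2$ represents $w$.

\paragraph{The Counting Lemma.} Let $\Gamma$ act on a probability space $(X,\mu)$, preserving $\mu$. Let $d:X\to\T^2$ be measurable, and put
$$
G=\{x:\ \|d(x)\|<\tfrac1{10}\ \text{ and }\ d(sx)=s\,d(x)\text{ for all } s\in S\}.
$$
Then $\mu(\{x:d(x)\neq0\})\leq3\,\mu(X\setminus G)$.

\begin{proof}
We first check that
\begin{equation}\label{count}
\sum_{s\in S}\sgn(\|sw\|-\|w\|)\geq2\qquad\text{if } 0<\|w\|<\tfrac1{10}.
\end{equation}
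Represent $w$ by $(p,q)$ with $|p|,|q|<\frac1{10}$. Its four images are represented by $(p\pm4q,q)$ and $(p,q\pm4p)$, which still lie in $[-\frac12,\frac12]^2$. By symmetry assume $|p|\leq|q|$. Then $\|a^{\pm1}w\|\geq3|q|>\|w\|$, so $a$ and $a^{-1}$ together contribute $2$. If $p=0$, then $b$ and $b^{-1}$ fix $w$. Otherwise one of them increases $\|w\|$. In both cases they together contribute at least $0$, which proves (\ref{count}).

Now let
$$
\varphi(x)=\sum_{s\in S}\sgn(\|d(sx)\|-\|d(x)\|).
$$
The term for $s^{-1}$ at $sx$ is the negative of the term for $s$ at $x$, so $\int\varphi\,d\mu=0$. But $\varphi\geq2$ on $G\cap\{d\neq0\}$ by (\ref{count}), $\varphi=0$ on $G\cap\{d=0\}$, and $\varphi\geq-4$ on $X\setminus G$. Hence $\mu(G\cap\{d\neq0\})\leq2\,\mu(X\setminus G)$, and the lemma follows.
\end{proof}

\sect{The space of actions}

To speak of a Borel reduction we must move our actions to the fixed space $([0,1],\lambda)$. Recall that the topology of $\mathcal A(\Gamma)$ is generated by the functions $\sigma\mapsto\lambda(\sigma(\gamma)B\mathbin{\triangle}C)$, for $\gamma\in\Gamma$ and Borel $B,C\subseteq[0,1]$.

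Let $V=\bigoplus_\N\Z$, and let $\mathcal N\subseteq2^V$ be the Borel set of subgroups $N$ such that $V/N$ is non-trivial and torsion-free. The annihilator $K_N\subseteq\T^\N$ of $N$ is the dual of $V/N$.

\paragraph{Proposition 2.} There is a Borel map $N\mapsto\sigma_N$ from $\mathcal N$ to $\mathcal A(\Gamma)$ such that $\sigma_N$ is isomorphic to the action of $\Gamma$ on $X_{K_N}$.

\begin{proof}
Each $X_{K_N}$ is a $\Gamma$-invariant closed subgroup of $Z=X_{\T^\N}$. Its Haar measure $\mu_N$ is non-atomic. The Fourier transform of $\mu_N$ is the indicator function of $N^3$, so $N\mapsto\mu_N$ is weak$^*$ continuous.

Identify $Z$ with $[0,1]$ by a fixed Borel isomorphism. The distribution function $F_N(y)=\mu_N([0,y])$ is then an isomorphism from $(Z,\mu_N)$ to $([0,1],\lambda)$, modulo null sets. Put $\sigma_N(\gamma)=F_N\circ\gamma\circ F_N^{-1}$. The measure of a section of a Borel set is a Borel function of the measure and the parameter \cite[17.25]{ke1}. Therefore $F_N(y)$ is Borel in $(N,y)$, and in turn
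$$
\lambda(\sigma_N(\gamma)B\mathbin{\triangle}C)=\mu_N\big(\gamma F_N^{-1}(B)\mathbin{\triangle}F_N^{-1}(C)\big)
$$
is Borel in $N$.
\end{proof}

\sect{The main argument}

Let $\mu$ be Haar measure on $X_K$. In the ``a.e.'' statements below, the null set may depend on $k\in K$. We may substitute $x+k$ or $\gamma x$ for $x$ in such statements, since these maps preserve $\mu$. We also use the following consequence of Lusin's theorem.

\paragraph{Observation.} If $g$ is a measurable map from $X_K$ to a separable metric space, then $g(\cdot+k)\to g$ in measure as $k\to0$.

\paragraph{Main Lemma.} Let $\theta:X_K\to X_L$ be an orbit equivalence. There is a continuous homomorphism $h:K\to L$ such that for every $k\in K$,
\begin{equation}\label{main}
\Gamma\theta(x+k)=\Gamma\theta(x)+h(k)\quad\text{for a.e. } x.
\end{equation}

\begin{proof}
For each non-zero $\chi\in\hat L$ let $f_\chi=\pi_\chi\circ\theta:X_K\to\T^2$. Fix one non-zero $\chi_0\in\hat L$.

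\paragraph{Claim 1.} For each $\chi\neq0$, $\ \mu(\{x:f_\chi(x+k)=f_\chi(x)\})\to1$ as $k\to0$.

\medskip

Pull the action on $X_L$ back to $X_K$ by setting $\gamma*x=\theta^{-1}(\gamma\theta(x))$. This action preserves $\mu$, and $f_\chi(\gamma*x)=\gamma f_\chi(x)$. Since $\theta$ is an orbit equivalence, $\gamma*x=\omega(\gamma,x)x$ a.e.\ for a measurable map $\omega:\Gamma\times X_K\to\Gamma$. Put
$$
d_k(x)=f_\chi(x+k)-f_\chi(x).
$$
By the Observation, the set of $x$ such that
$$
\|d_k(x)\|<\tfrac1{10}\quad\text{and}\quad \omega(s,x+k)=\omega(s,x)\ \text{ for all } s\in S
$$
has measure tending to $1$ as $k\to0$. For a.e.\ such $x$ and all $s\in S$ we have $s*(x+k)=\omega(s,x)(x+k)=(s*x)+k$, and therefore
$$
d_k(s*x)=f_\chi(s*(x+k))-f_\chi(s*x)=s\,d_k(x).
$$
The Counting Lemma, applied to the action $*$ and the map $d_k$, proves the claim.

\paragraph{Claim 2.} For every $k\in K$ and a.e.\ $x$ there are $\gamma\in\Gamma$ and $l\in L$ with
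\begin{equation}\label{split}
\theta(x+k)=\gamma\theta(x)+l.
\end{equation}

Fix $\chi\neq0$ and let $g=(f_{\chi_0},f_\chi)$. With $\Gamma$ acting diagonally on $\T^2\times\T^2$, consider the subgroup
$$
H=\{k\in K:\ \Gamma g(x+k)=\Gamma g(x)\text{ for a.e. } x\}.
$$
The orbit $\Gamma g(x)$ depends only on $\Gamma x$, and translation by $k$ commutes with $\Gamma$. So for each $k$ the set $\{x:\Gamma g(x+k)=\Gamma g(x)\}$ is $\Gamma$-invariant modulo null sets. For $k$ near $0$ it has positive measure by Claim 1, and is thus conull by ergodicity. Hence $H$ is an open subgroup of $K$. Since $K$ is connected, $H=K$.

Now fix any $k\in K$. As $\hat L$ is countable, for a.e.\ $x$ and every $\chi\neq0$ there is $\gamma\in\Gamma$ with
$$
f_{\chi_0}(x+k)=\gamma f_{\chi_0}(x)\quad\text{and}\quad f_\chi(x+k)=\gamma f_\chi(x).
$$
By Proposition 1 (i) the first equation determines $\gamma$, so $\gamma$ does not depend on $\chi$. Characters separate the points of $L$, so $\theta(x+k)$ and $\gamma\theta(x)$ agree in their first two coordinates. This proves the claim.

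\bigskip

For fixed $k$, the element $\gamma$ just found is a measurable function of $x$, and hence so is $l$. By Proposition 1 (ii), $l$ is the only element of $L$ with $\Gamma\theta(x+k)=\Gamma\theta(x)+l$. Neither of these two orbits changes when $x$ moves within its own orbit. By ergodicity, $l$ is therefore a.e.\ equal to a constant $h(k)$, which gives (\ref{main}). Using (\ref{main}) twice,
$$
\Gamma\theta(x+k+k')=\Gamma\theta(x)+h(k)+h(k')\quad\text{a.e.},
$$
so $h$ is a homomorphism by Proposition 1 (ii).

Finally, $\gamma=1$ in (\ref{split}) at a.e.\ $x$ with $f_{\chi_0}(x+k)=f_{\chi_0}(x)$. By Claim 1, the equality $h(k)=\theta(x+k)-\theta(x)$ thus holds on a set whose measure tends to $1$ as $k\to0$. The right hand side tends to $0$ in measure by the Observation. So $h(k)\to0$, and $h$ is continuous.
\end{proof}

\begin{proof}[Proof of Theorem 2]
An isomorphism $K\to L$, applied in each coordinate, conjugates the two actions. Conversely, let $\theta:X_K\to X_L$ be an orbit equivalence. The Main Lemma for $\theta$ and for $\theta^{-1}$ gives continuous homomorphisms $h:K\to L$ and $h':L\to K$. For each $k\in K$ and a.e.\ $x$,
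$$
\Gamma x+k=\Gamma\theta^{-1}\big(\theta(x)+h(k)\big)=\Gamma x+h'(h(k)).
$$
By Proposition 1 (ii), $h'\circ h$ is the identity. By symmetry, so is $h\circ h'$.
\end{proof}

By Theorem 2 and duality, the actions of Proposition 2 satisfy
\begin{equation}\label{red}
\sigma_N\text{ is orbit equivalent to }\sigma_{N'}\iff V/N\cong V/N',
\end{equation}
and they are a.e.\ free and ergodic by Proposition 1. What remains is an easy case of Baer's classification of the subgroups of $\Q$ \cite{ba}.

\begin{proof}[Proof of Theorem 1]
Let $p_0,p_1,\ldots$ be the primes, and let $v_i$ be the $p_i$-adic valuation. For $z\in2^\N$ let $A_z\subseteq\Q$ be the group generated by the numbers $p_i^{-z(i)}$, $i\in\N$. By partial fractions,
$$
A_z=\{r\in\Q:\ v_i(r)\geq-z(i)\text{ for all } i\}.
$$
Any isomorphism $A_z\to A_{z'}$ is multiplication by a rational $q\neq0$, and $qA_z=A_{z'}$ holds exactly when $v_i(q)=z(i)-z'(i)$ for all $i$. Such a $q$ exists if and only if $z\mathrel{E_0}z'$.

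The subgroup
$$
N_z=\Big\{m\in V:\ \sum_i m_i\,p_i^{-z(i)}=0\Big\}
$$
depends continuously on $z$, and $V/N_z\cong A_z$. By (\ref{red}), the map $z\mapsto\sigma_{N_z}$ is the required reduction.
\end{proof}

\begin{proof}[Proof of the Corollary]
Given a torsion-free abelian group $A$ with underlying set $\N$, let $N_A$ be the kernel of the homomorphism $V\to A$ that sends the $i$-th basis vector to $i$. The map $A\mapsto N_A$ is Borel and $V/N_A\cong A$, so (\ref{red}) applies.
\end{proof}

\paragraph{Remark.} Isomorphism of countable graphs is Borel reducible to isomorphism of countable torsion-free abelian groups (Paolini and Shelah \cite{ps}; see also \cite{ch}). By the Corollary, it is therefore reducible to orbit equivalence of free ergodic actions of $\F_n$. Our family is classified by the countable groups $\hat K$, so it cannot reprove the fact that orbit equivalence as a whole admits no classification by countable structures \cite{ke2,ikt}.

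\begin{small}
\begin{thebibliography}{99}

\bibitem{ba} R. Baer, \emph{Abelian groups without elements of finite order}, Duke Math. J. 3 (1937), 68--122.

\bibitem{bu} M. Burger, \emph{Kazhdan constants for $SL(3,\Z)$}, J. Reine Angew. Math. 413 (1991), 36--67.

\bibitem{ch} G. Crittenden and M. Harrison-Trainor, \emph{On the Borel completeness of torsion-free abelian groups and a Slaman--Wehner degree spectrum}, arXiv:2610.05451.

\bibitem{dye} H. Dye, \emph{On groups of measure preserving transformations I}, Amer. J. Math. 81 (1959), 119--159.

\bibitem{et} I. Epstein and A. T\"ornquist, \emph{The Borel complexity of von Neumann equivalence}, arXiv:1109.2351.

\bibitem{fu} A. Furman, \emph{A survey of measured group theory}, arXiv:0901.0678.

\bibitem{gp} D. Gaboriau and S. Popa, \emph{An uncountable family of nonorbit equivalent actions of $\F_n$}, J. Amer. Math. Soc. 18 (2005), 547--559.

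\bibitem{gl} E. Gardella and M. Lupini, \emph{The complexity of conjugacy, orbit equivalence, and von Neumann equivalence of actions of nonamenable groups}, arXiv:1708.01327.

\bibitem{ge} S. Gefter, \emph{Outer automorphism group of the ergodic equivalence relation generated by translations of dense subgroup of compact group on its homogeneous space}, Publ. Res. Inst. Math. Sci. 32 (1996), 517--538.

\bibitem{hj} G. Hjorth, \emph{A converse to Dye's theorem}, Trans. Amer. Math. Soc. 357 (2005), 3083--3103.

\bibitem{hlw} S. Hoory, N. Linial and A. Wigderson, \emph{Expander graphs and their applications}, Bull. Amer. Math. Soc. 43 (2006), 439--561.

\bibitem{io1} A. Ioana, \emph{Non-orbit equivalent actions of $\F_n$}, Ann. Sci. \'Ec. Norm. Sup\'er. 42 (2009), 675--696.

\bibitem{io2} A. Ioana, \emph{Relative property (T) for the subequivalence relations induced by the action of $SL_2(\Z)$ on $\T^2$}, arXiv:0901.1874.

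\bibitem{io3} A. Ioana, \emph{Orbit inequivalent actions for groups containing a copy of $\F_2$}, arXiv:math/0701027.

\bibitem{io4} A. Ioana, \emph{Orbit equivalence and Borel reducibility rigidity for profinite actions with spectral gap}, arXiv:1309.3026.

\bibitem{ikt} A. Ioana, A. S. Kechris and T. Tsankov, \emph{Subequivalence relations and positive-definite functions}, arXiv:0806.0430.

\bibitem{ke1} A. S. Kechris, \emph{Classical Descriptive Set Theory}, Springer, 1995.

\bibitem{ke2} A. S. Kechris, \emph{Global Aspects of Ergodic Group Actions}, Amer. Math. Soc., 2010.

\bibitem{ow} D. Ornstein and B. Weiss, \emph{Ergodic theory of amenable group actions I: The Rohlin lemma}, Bull. Amer. Math. Soc. 2 (1980), 161--164.

\bibitem{ps} G. Paolini and S. Shelah, \emph{Torsion-free abelian groups are Borel complete}, Ann. of Math. 199 (2024), 1177--1224.

\bibitem{po1} S. Popa, \emph{On a class of type II$_1$ factors with Betti numbers invariants}, Ann. of Math. 163 (2006), 809--899.

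\bibitem{po2} S. Popa, \emph{Some computations of 1-cohomology groups and construction of non-orbit-equivalent actions}, J. Inst. Math. Jussieu 5 (2006), 309--332.

\bibitem{pv} S. Popa and S. Vaes, \emph{Actions of $\F_\infty$ whose II$_1$ factors and orbit equivalence relations have prescribed fundamental group}, J. Amer. Math. Soc. 23 (2010), 383--403.

\bibitem{to} A. T\"ornquist, \emph{Orbit equivalence and actions of $\F_n$}, J. Symbolic Logic 71 (2006), 265--282; arXiv:0912.1506.

\end{thebibliography}
\end{small}

\end{document}
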